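\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of the large time asymptotics for the two dimensional difference wave equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Islami and Vainberg found the large time behavior of solutions of the wave equation on $Z^{2}$ with a finitely supported potential and finitely supported data. We give a short, self-contained proof of their theorem and of the resolvent expansions on which it rests. Eigenvalues and resonances at the thresholds are allowed. The proof uses only the spectral theorem, linear algebra and elementary complex analysis.
\end{abstract}

\textbf{I. Introduction.} Let $H=-\Delta +q$ act in $l^{2}(Z^{2})$, where
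\[
\Delta u(\xi )=\sum_{|\xi ^{\prime }-\xi |=1}u(\xi ^{\prime })-4u(\xi ).
\]
The subject of this paper is the behavior as $t\rightarrow \infty $ of the solution of
\begin{equation}
v_{tt}=-Hv,\qquad v|_{t=0}=0,\qquad v_{t}|_{t=0}=f,  \label{cauchy}
\end{equation}
where $q$ and $f$ are real and vanish outside a square $S\subset Z^{2}$. Let $\chi $ be the characteristic function of $S$. For an operator $T$ we put $\widehat{T}=\chi T\chi $ and regard it as a finite matrix acting on functions on $S$. We write $R_{\lambda }=(H-\lambda )^{-1}$ and $R_{\lambda }^{0}=(-\Delta -\lambda )^{-1}$.

For the wave equation in the Euclidean plane, the answer is determined by the eigenvalues and by one branch point, $k=0$, of the truncated resolvent $\widehat{R}_{k^{2}}$ (see \cite{v}, \cite{cdy}). On the lattice there are five branch points,
\[
k_{0}=0,\qquad k_{\pm 1}=\pm 2,\qquad k_{\pm 2}=\pm \sqrt{8},
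\]
which lie over the thresholds $\lambda =0,4,8$. Islami and Vainberg \cite[Theorems 8 and 9]{iv} showed that, apart from a pole due to an eigenvalue, the first singular term of $\widehat{R}_{k^{2}}$ at $k_{s}$ is $A_{s}(k-k_{s})^{\alpha _{s}}\log ^{\beta _{s}}(k-k_{s})$. They deduced that, in addition to the eigenvalue terms, $\chi v$ contains three waves with frequencies $0,2,\sqrt{8}$ and amplitudes of order $t^{-\alpha _{s}-1}(\log t)^{\beta _{s}-\gamma _{s}}$, where $\gamma _{s}$ is $0$ or $1$. These results are Theorems \ref{t2} and \ref{t3} below.

Later work includes \cite{kkv}, which deals with the case of a truncated resolvent bounded at the thresholds, and \cite{chy}, where singular thresholds on $Z^{3}$ are treated by successive inversion on subspaces. Ito and Jensen computed the singularities of the free resolvent by means of ultrahyperbolic model operators \cite{ij1} and hypergeometric functions \cite{ij2}.

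We keep the general scheme of \cite{v} and \cite{iv}. The truncated resolvent is shown to be rational in a logarithm (compare also \cite{ms}), and a contour is then moved below the real axis. The long steps of \cite{iv} are replaced as follows.

(a) In \cite{iv}, regular points, extrema and saddle points of the symbol each need a lemma and a choice of local coordinates. Here one deformation of a segment handles all real energies together. A relative of this device, the splitting of Bessel functions into Hankel functions, was used by Loh \cite{loh} to compute lattice Green's functions numerically.

(b) We subtract all eigenvalue terms at the start. What remains is the Cauchy transform of a measure without atoms, and the standard limit (\ref{atom}) for such transforms both excludes real poles and gives the bounds on $\alpha _{s},\beta _{s}$. This replaces the limiting absorption principle of \cite{sv} and the case analysis of the spectral density in \cite{iv}. Since the measure has compact support, a circle serves as the contour, and no estimates for large $k$ are needed.

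(c) For $q\geq 0$, one inequality for the quadratic form of $H$ replaces the study of Green's function at spatial infinity.

One point in the statement needs care. The phase of the wave with frequency $2$, called a constant in \cite{iv}, must be allowed to depend on the point $\xi $ and on $f$. We compute it, and an example at the end of the paper shows that its dependence on $\xi $ cannot be removed.

Section II concerns $R_{\lambda }^{0}$, Section III concerns $R_{\lambda }$, and Section IV contains the main theorem.

\bigskip

\textbf{II. The unperturbed resolvent.} The symbol of $-\Delta $ is $\varphi (\sigma )=4-2\cos \sigma _{1}-2\cos \sigma _{2}$, with range $[0,8]$. The kernel of $R_{\lambda }^{0}$ is $G(\lambda ,\xi -\eta )$, where
\begin{equation}
G(\lambda ,\xi )=\frac{1}{\pi ^{2}}\int_{0}^{\pi }\!\!\int_{0}^{\pi }\frac{\cos (\xi _{1}\sigma _{1})\cos (\xi _{2}\sigma _{2})}{\varphi (\sigma )-\lambda }\,d\sigma _{1}d\sigma _{2}.  \label{green}
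\end{equation}

\begin{theorem}
\label{t1} Fix $\xi \in Z^{2}$ and a real $\lambda ^{0}$. For $\lambda $ near $\lambda ^{0}$ with $\im\lambda >0$,
\[
G(\lambda ,\xi )=a(\lambda ,\xi )+b(\lambda ,\xi )\log (\lambda -\lambda ^{0}),
\]
where $a$ and $b$ are analytic at $\lambda ^{0}$. If $\lambda ^{0}\neq 0,4,8$, then $b\equiv 0$. For $\lambda ^{0}=0,4,8$ the value $b(\lambda ^{0},\xi )$ is, respectively,
\begin{equation}
-\frac{1}{4\pi },\qquad \frac{(-1)^{\xi _{1}}+(-1)^{\xi _{2}}}{4\pi i},\qquad \frac{(-1)^{\xi _{1}+\xi _{2}}}{4\pi }.  \label{b}
\end{equation}
\end{theorem}

\textbf{Proof.} Put $x=2-2\cos \sigma _{1}$ and $y=2-2\cos \sigma _{2}$. In terms of the Chebyshev polynomials $T_{n}$,
\begin{equation}
G=\int_{0}^{4}\!\!\int_{0}^{4}\frac{p_{\xi _{1}}(x)p_{\xi _{2}}(y)}{x+y-\lambda }\,dx\,dy,\qquad p_{n}(x)=\frac{T_{|n|}(1-x/2)}{\pi \sqrt{x}\sqrt{4-x}}.  \label{xy}
\end{equation}
The function $p_{n}$ is analytic outside $(-\infty ,0]\cup \lbrack 4,\infty )$, and its singularities at $0$ and $4$ are integrable. Also, $|x+y-\lambda |\geq \im\lambda >0$ when $\im x,\im y\leq 0$. We may therefore replace $[0,4]$, first in $x$ and then in $y$, by the broken line
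\[
0\ \rightarrow \ -i\ \rightarrow \ 4-i\ \rightarrow \ 4.
\]
The part of the new integral where $\im(x+y)\leq -1$ is analytic for $\im\lambda >-1$. The rest of the domain consists of four triangles
\[
x=x_{0}-iu_{1},\quad y=y_{0}-iu_{2},\quad u_{1},u_{2}>0,\quad u_{1}+u_{2}<1,\qquad x_{0},y_{0}\in \{0,4\}.
\]
On the vertical side $x=x_{0}-iu$, with its orientation taken into account, $p_{n}(x)dx$ becomes $u^{-1/2}g_{n,x_{0}}(u)du$. Here $g_{n,x_{0}}$ is analytic for $|u|<4$, and
\[
g_{n,0}(0)=\frac{e^{-i\pi /4}}{2\pi },\qquad g_{n,4}(0)=\frac{(-1)^{n}e^{i\pi /4}}{2\pi }.
\]
The substitution $u_{1}=r\cos ^{2}\theta $, $u_{2}=r\sin ^{2}\theta $ removes both square roots, because $(u_{1}u_{2})^{-1/2}du_{1}du_{2}=2\,dr\,d\theta $. With $\tau =i(\lambda -x_{0}-y_{0})$, the integral over a triangle is thus
\[
i\int_{0}^{1}\frac{\psi (r)\,dr}{r-\tau },\qquad \psi (r)=2\int_{0}^{\pi /2}g_{\xi _{1},x_{0}}(r\cos ^{2}\theta )\,g_{\xi _{2},y_{0}}(r\sin ^{2}\theta )\,d\theta ,
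\]
and $\psi $ is analytic for $|r|<4$. This integral is analytic for $\tau \notin \lbrack 0,1]$, in particular at every real $\lambda \neq x_{0}+y_{0}$. For small $\tau $ with $\re\tau <0$ it equals
\[
i\int_{0}^{1}\frac{\psi (r)-\psi (\tau )}{r-\tau }\,dr+i\psi (\tau )\log (1-\tau )-i\psi (\tau )\log (-\tau ),
\]
which is an analytic function plus $-i\psi (\tau )\log (\lambda -x_{0}-y_{0})$. Adding the values $-i\psi (0)=-i\pi g_{\xi _{1},x_{0}}(0)g_{\xi _{2},y_{0}}(0)$ over the triangles with $x_{0}+y_{0}=\lambda ^{0}$ gives (\ref{b}). $\square $

\bigskip

\textbf{III. Analytic properties of the perturbed resolvent.} We begin with the eigenvalues. Their absence in $(0,8)$ is known: see \cite{sv} for $\lambda \neq 4$ and \cite{im} for the whole interval. The proof below is an elementary form of the division argument of \cite{im}.

\begin{proposition}
\label{p1} The spectrum of $H$ outside $[0,8]$ consists of finitely many eigenvalues. There are no eigenvalues in $(0,8)$.
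\end{proposition}

\textbf{Proof.} If $u$ vanishes on $S$, then $0\leq (Hu,u)\leq 8\Vert u\Vert ^{2}$. Hence restriction to $S$ is injective on the spectral subspace of $H$ for $(-\infty ,0)$ and on the one for $(8,\infty )$. So both are finite dimensional.

Let $Hu=\lambda u$ with $0<\lambda <8$, and let $\tilde{u}\in L^{2}$ be the Fourier transform of $u$. Then $Y=(\varphi -\lambda )\tilde{u}$ is the transform of $-qu$, a trigonometric polynomial. Division by $\varphi -\lambda $, which is linear in $\cos \sigma _{2}$, gives
\[
Y=(\varphi -\lambda )Y_{0}(\sigma )+Y_{1}(\sigma _{1})+Y_{2}(\sigma _{1})\sin \sigma _{2}
\]
with trigonometric polynomials $Y_{j}$. For $\sigma _{1}$ in some interval, $\varphi -\lambda $ has two zeros $\pm \sigma _{2}$ with $\sin \sigma _{2}\neq 0$. For almost every such $\sigma _{1}$ we have $\tilde{u}(\sigma _{1},\cdot )\in L^{2}$, so $Y$ vanishes at both zeros. Thus $Y_{1}\equiv Y_{2}\equiv 0$ and $\tilde{u}=Y_{0}$, so $u$ has finite support. If $\xi $ were a point of the support with the largest $\xi _{1}$, the equation at $\xi +(1,0)$ would give $u(\xi )=0$. Hence $u=0$. $\square $

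\medskip

Let $P_{\nu }$ be the orthogonal projection onto $\ker (H-\nu )$. Only finitely many $P_{\nu }$ are nonzero, and the spectral theorem gives
\begin{equation}
F(k):=\widehat{R}_{k^{2}}-\sum_{\nu }\frac{\widehat{P}_{\nu }}{\nu -k^{2}}=\int_{0}^{8}\frac{d\mu (x)}{x-k^{2}},\qquad k\notin \lbrack -\sqrt{8},\sqrt{8}],  \label{F}
\end{equation}
where the entries of the matrix $\mu $ are finite real measures without atoms. Hence, with conjugation taken entry by entry,
\begin{equation}
F(-\overline{k})=\overline{F(k)}.  \label{sym}
\end{equation}
Since $|\varepsilon /(x-\kappa ^{2}-i\varepsilon )|\leq 1$, dominated convergence shows that for every $\kappa \geq 0$
\begin{equation}
(k^{2}-\kappa ^{2})F(k)\rightarrow 0\qquad \text{when }k=\sqrt{\kappa ^{2}+i\varepsilon },\quad \varepsilon \rightarrow +0.  \label{atom}
\end{equation}

\begin{theorem}
\label{t2} 1) For small $\delta >0$, the function $F$ extends analytically from $\im k>0$ to the half plane $\im k>-2\delta $ cut vertically downward from the points $k_{s}$, and up to both banks of each cut. The extension satisfies (\ref{sym}). In particular, $\widehat{R}_{k^{2}}$ extends analytically through $[-\sqrt{8},\sqrt{8}]$ away from the points $k_{s}$.

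2) There are integers $\alpha _{s}$ and $\beta _{s}\neq 0$, matrices $A_{s}\neq 0$ and $B_{s}$, and a matrix polynomial $\Pi _{s}$ such that
\begin{equation}
F(k_{s}+z)=\Pi _{s}(z)+z^{\alpha _{s}}\left[ A_{s}\log ^{\beta _{s}}z+B_{s}\log ^{\beta _{s}-1}z+O(|\log z|^{\beta _{s}-2})\right]  \label{exp}
\end{equation}
as $z\rightarrow 0$, $-\pi /2\leq \arg z\leq 3\pi /2$. The same formula, with another polynomial, holds for $\widehat{R}_{k^{2}}-\widehat{P}_{k_{s}^{2}}/(k_{s}^{2}-k^{2})$.

3) We have $\alpha _{-s}=\alpha _{s}$ and $\beta _{-s}=\beta _{s}$. Moreover, $\alpha _{0}\geq -2$ and $\alpha _{1},\alpha _{2}\geq -1$, and $\beta _{s}\leq -1$ whenever equality holds. The number $\alpha _{0}$ is even, and the matrices $A_{0}$, $A_{2}$ are real.

4) If $q\geq 0$ and $q\not\equiv 0$, then $P_{0}=0$ and $\widehat{R}_{k^{2}}$ is bounded near $k=0$. Thus $\alpha _{0}\geq 0$, and $\beta _{0}\leq -1$ if $\alpha _{0}=0$.
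\end{theorem}

In the proof the logarithm is treated as an independent variable $\ell $. Let $\mathcal{K}$ be the field of quotients $N(z,\ell )/D(z,\ell )$, where $N$ and $D$ are polynomials in $\ell $ whose coefficients are analytic at $z=0$.

\begin{lemma}
\label{l1} The Laurent series in $z$ of any $\Psi \in \mathcal{K}$ has the form $\sum_{j\geq j_{0}}z^{j}r_{j}(\ell )$ with rational $r_{j}$. For small $z\neq 0$ with $\arg z$ bounded, $\Psi (z,\log z)$ is analytic, and for every $J$
\[
\Psi (z,\log z)=\sum_{j\leq J}z^{j}r_{j}(\log z)+O(|z|^{J+1/2}).
\]
\end{lemma}

\textbf{Proof.} Write $\Psi =z^{j_{0}}N/D$ with $D(0,\ell )\not\equiv 0$. Then $D(z,\log z)=D(0,\log z)+o(1)$ stays away from zero. So $\Psi (z,\log z)$ is analytic and is $O(|z|^{j_{0}-1/2})$. Put $r_{j_{0}}=N(0,\ell )/D(0,\ell )$. The difference $\Psi -z^{j_{0}}r_{j_{0}}$ has the same form as $\Psi $, with exponent $j_{0}+1$ and denominator $D(z,\ell )D(0,\ell )$. Now repeat. $\square $

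\medskip

\textbf{Proof of Theorem \ref{t2}.} Let $\im\lambda >0$. The matrix $\widehat{R}_{\lambda }$ is invertible, because $\im(R_{\lambda }h,h)=\im\lambda \,\Vert R_{\lambda }h\Vert ^{2}$, and so is $\widehat{R}_{\lambda }^{0}$. The resolvent identity $\widehat{R}_{\lambda }^{0}-\widehat{R}_{\lambda }=\widehat{R}_{\lambda }^{0}q\widehat{R}_{\lambda }$ therefore reads
\begin{equation}
(\widehat{R}_{\lambda })^{-1}=(\widehat{R}_{\lambda }^{0})^{-1}+q.  \label{inv}
\end{equation}

Fix $\kappa \geq 0$, and let $k=\kappa +z$ lie in the open first quadrant, close to $\kappa $. Then $\log (k^{2}-\kappa ^{2})$ equals $\log z+\log (2\kappa +z)$ if $\kappa >0$, and $2\log z$ if $\kappa =0$. By Theorem \ref{t1}, $\widehat{R}_{k^{2}}^{0}=\Phi (z,\log z)$, where $\Phi $ is a matrix over $\mathcal{K}$. It depends on $\ell $ exactly when $\kappa $ is one of the $k_{s}$, since the numbers (\ref{b}) are nonzero for $\xi =0$. By (\ref{inv}), $F(k)=\Psi (z,\log z)$ with
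\begin{equation}
\Psi =(\Phi ^{-1}+q)^{-1}-\sum_{\nu }\frac{\widehat{P}_{\nu }}{\nu -(\kappa +z)^{2}}.  \label{psi}
\end{equation}
Both inverses exist over $\mathcal{K}$, because the determinants do not vanish for $\ell =\log z$. Equation (\ref{psi}) can be solved for $\Phi $. Hence $\Psi $, too, depends on $\ell $ exactly when $\kappa $ is one of the $k_{s}$.

Let $\Psi =\sum z^{j}r_{j}(\ell )$. Put $d=2$ if $\kappa =0$ and $d=1$ otherwise. By (\ref{atom}), $z^{d}F\rightarrow 0$ along a curve, and by Lemma \ref{l1} the first nonzero term of the series dominates there. If $\kappa =0$, then $\Phi $ and $\Psi $ are even in $z$ for fixed $\ell $, so only even $j$ occur. It follows that
\begin{equation}
r_{j}=0\ \text{ for all negative }j\neq -d,\qquad r_{-d}(\infty )=0.  \label{neg}
\end{equation}

1) If $\kappa $ is not one of the $k_{s}$, then $\Psi $ is a meromorphic function of $z$ alone, and by (\ref{neg}) it has no pole at $z=0$. If $\kappa =k_{s}$, then $\Psi (z,\log z)$ continues $F$ to a small cut disc. Negative $\kappa $ are covered by (\ref{sym}). Compactness of $[-\sqrt{8},\sqrt{8}]$ provides $\delta $, and for $|\re k|>\sqrt{8}$ the extension is still given by (\ref{F}). The assertion about $\widehat{R}_{k^{2}}$ follows from Proposition \ref{p1}.

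2) Let $\kappa =k_{s}$. Since $\Psi $ depends on $\ell $, there is a least index $\alpha _{s}$ for which $r_{\alpha _{s}}$ is not constant. Expand this rational function at infinity:
\[
r_{\alpha _{s}}(\ell )=C+A_{s}\ell ^{\beta _{s}}+B_{s}\ell ^{\beta _{s}-1}+O(|\ell |^{\beta _{s}-2}),\qquad A_{s}\neq 0,\quad \beta _{s}\neq 0.
\]
Here $C=r_{\alpha _{s}}(\infty )$ if this value is finite, and $C=0$ otherwise. By (\ref{neg}), $\Pi _{s}=Cz^{\alpha _{s}}+\sum_{j<\alpha _{s}}z^{j}r_{j}$ is a polynomial, and Lemma \ref{l1} gives (\ref{exp}). Relation (\ref{sym}) carries the expansion to $k_{-s}$ with the same exponents. The terms of (\ref{F}) with $\nu \neq k_{s}^{2}$ are analytic at $k_{s}$, so restoring them changes only the polynomial and the remainder.

3) The inequalities follow from (\ref{neg}), and $\alpha _{0}$ is even because only even $j$ occur at $\kappa =0$. The matrix $F$ is real on the ray $k>\sqrt{8}$ and on the positive imaginary axis. On these rays the powers $z^{j}$ in the series at $k_{2}$ and at $k_{0}$, respectively, are real. Taking imaginary parts in Lemma \ref{l1}, we find successively that all $r_{j}(\ell )$, respectively all $r_{j}(\ell +i\pi /2)$, are real for real $\ell $. So $A_{2}$ and $A_{0}$ are real.

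4) We have $(Hu,u)=\sum |u(\xi )-u(\xi ^{\prime })|^{2}+\sum q|u|^{2}$, where the first sum is over the edges of the lattice. Thus $Hu=0$ forces $u$ to be constant, and $P_{0}=0$. Joining each point of $S$ by a path to a point where $q>0$, we get $\Vert \chi u\Vert ^{2}\leq M(Hu,u)$ for some $M$. For $u=R_{-\varepsilon }h$ with $h=\chi h$ and $\varepsilon >0$, this gives
\[
\Vert \chi u\Vert ^{2}\leq M((H+\varepsilon )u,u)=M(h,\chi u).
\]
So $\Vert \widehat{R}_{-\varepsilon }\Vert \leq M$. By 2), $z^{\alpha _{0}}\log ^{\beta _{0}}z$ is then bounded as $z\rightarrow 0$ along the positive imaginary axis, and hence in the whole sector. $\square $

\bigskip

\textbf{IV. Large time asymptotics for the Cauchy problem.} Let $-\sigma _{j}^{2}$ be the negative eigenvalues of $H$ and $\rho _{j}^{2}$ the positive ones, with $\sigma _{j},\rho _{j}>0$. With the notation of (\ref{exp}), put $m_{s}(t)=t^{-\alpha _{s}-1}(\log t)^{\beta _{s}-\gamma _{s}}$, where
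\begin{equation}
\begin{array}{lll}
\gamma _{s}=0,\quad & c_{s}=i^{\alpha _{s}}(-1)^{\beta _{s}} & \text{if }\alpha _{s}<0, \\[3pt]
\gamma _{s}=1, & c_{s}=(-i)^{\alpha _{s}}(-1)^{\beta _{s}}\beta _{s}\,\alpha _{s}!\quad & \text{if }\alpha _{s}\geq 0.
\end{array}
\label{c}
\end{equation}
Note that $c_{s}\neq 0$.

\begin{theorem}
\label{t3} At each point $\xi \in S$, the solution of (\ref{cauchy}) satisfies
\begin{align}
v={}& \sum_{j}\frac{e^{\sigma _{j}t}}{2\sigma _{j}}\widehat{P}_{-\sigma _{j}^{2}}f+\sum_{j}\frac{\sin \rho _{j}t}{\rho _{j}}\widehat{P}_{\rho _{j}^{2}}f+t\widehat{P}_{0}f  \notag \\
& +\sum_{s=0}^{2}a_{s}m_{s}(t)\sin (k_{s}t+\omega _{s})A_{s}f+w,  \label{main}
\end{align}
where $a_{s}\neq 0$ and $\omega _{s}$ do not depend on $t$, and for large $t$
\[
|\partial _{t}^{n}w(t,\xi )|\leq C_{n}\Vert f\Vert \,\frac{\max_{s}m_{s}(t)}{\log t},\qquad n=0,1,2,\dots
\]
The term with $s=0$ equals $c_{0}m_{0}A_{0}f$, and the terms with $s=1,2$ equal $2m_{s}\re(c_{s}e^{-ik_{s}t}A_{s}f)$. For $s=0,2$ the constants $a_{s},\omega _{s}$ are independent of $\xi $ and $f$. For $s=1$ they depend on $\xi $ and $f$ only through $\arg (A_{1}f)(\xi )$.
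\end{theorem}

\textbf{Proof.} We have $v=W_{t}(H)f$, where $W_{t}(x)=\sin (t\sqrt{x})/\sqrt{x}$ is entire in $x$. Thus
\[
\chi v=\sum_{\nu }W_{t}(\nu )\widehat{P}_{\nu }f+V(t)f,\qquad V(t)=\int_{0}^{8}W_{t}(x)\,d\mu (x).
\]
Up to multiples of $e^{-\sigma _{j}t}$, the sum over $\nu $ is the first line of (\ref{main}). The residue theorem for the circle $|k|=3$, oriented clockwise, gives
\[
W_{t}(x)=\frac{1}{2\pi }\oint \frac{e^{-ikt}}{x-k^{2}}\,dk\quad (0\leq x\leq 8),\qquad \text{so}\qquad V(t)=\frac{1}{2\pi }\oint F(k)e^{-ikt}dk.
\]

Take $\delta <1$ as in Theorem \ref{t2}. Let $l$ be a small loop which starts at $-i\delta $ on the left bank of the cut $[-i\delta ,0]$, passes above $0$, and ends at $-i\delta $ on the right bank. Leave in place the arc of the circle below the line $\im k=-\delta $. Push the other arc down onto its chord, going around the five cuts along the loops $k_{s}+l$. The lower arc and the chord contribute $O(e^{-\delta t})$, and so do all their derivatives in $t$. By (\ref{sym}), the loops at $k_{s}$ and $k_{-s}$ contribute complex conjugate matrices. Up to exponentially small terms, therefore,
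\[
V=I_{0}+2\re\sum_{s=1}^{2}e^{-ik_{s}t}I_{s},\qquad I_{s}(t)=\frac{1}{2\pi }\int_{l}\left[ F(k_{s}+z)-\Pi _{s}(z)\right] e^{-izt}dz.
\]
The polynomial may be subtracted because $l$ is closed. By (\ref{exp}) and Lemma \ref{l2} below, $I_{s}-c_{s}m_{s}A_{s}$ and all its derivatives are $O(m_{s}/\log t)$. This gives the explicit form of the three terms and the estimate for $w$.

To write these terms as in (\ref{main}), take $a_{0}=c_{0}$ and $\omega _{0}=\pi /2$. For $s=1,2$ choose $\theta $ so that $e^{-i\theta }(A_{s}f)(\xi )$ is real, and take
\[
a_{s}=2|c_{s}|e^{-i\theta },\qquad \omega _{s}=\pi /2-\theta -\arg c_{s}.
\]
Since $A_{2}$ is real, $\theta =0$ always works for $s=2$. $\square $

\medskip

The remaining lemma and its proof by scaling are classical (see \cite[Ch. X]{v} and \cite[Section 2]{cdy}).

\begin{lemma}
\label{l2} Let $Q$ be analytic for $0<|z|\leq \delta $, $-\pi /2\leq \arg z\leq 3\pi /2$, and let
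\[
Q(z)=z^{\alpha }\left[ A\log ^{\beta }z+B\log ^{\beta -1}z+O(|\log z|^{\beta -2})\right] ,\qquad z\rightarrow 0,
\]
with integers $\alpha \geq -2$ and $\beta $. Define $\gamma $, $c$ and $m(t)$ from $\alpha ,\beta $ as in (\ref{c}), and put $I(t)=\frac{1}{2\pi }\int_{l}Q(z)e^{-izt}dz$. Then $I-cmA$ and all its derivatives are $O(m/\log t)$ as $t\rightarrow \infty $.
\end{lemma}

\textbf{Proof.} Let $l$ run along the banks of the cut and the circle $|z|=1/t$. The part where $|z|>t^{-1/2}$ contributes $O(e^{-\sqrt{t}/2})$. On the rest put $z=i\zeta /t$ and $L=\log t$. Then $\log z=-L+(\log \zeta +i\pi /2)$, and the term in parentheses has modulus at most $2L/3$ for large $t$. The binomial formula gives, with $B^{\prime }=B+i\pi \beta A/2$,
\[
Q=(i\zeta /t)^{\alpha }\left[ A(-L)^{\beta }+(B^{\prime }+\beta A\log \zeta )(-L)^{\beta -1}+O\big((1+|\log \zeta |^{2})L^{\beta -2}\big)\right] .
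\]
The variable $\zeta $ runs backward over the part $|\zeta |\leq \sqrt{t}$ of Hankel's contour $\mathcal{H}$. This contour comes from $-\infty $, follows $|\zeta |=1$ counterclockwise, and returns to $-\infty $. Hankel's formula for the gamma function states that
\[
h(p):=\frac{1}{2\pi i}\int_{\mathcal{H}}\zeta ^{p}e^{\zeta }d\zeta =\frac{1}{\Gamma (-p)},
\]
and a factor $\log \zeta $ in the integrand turns $h$ into $h^{\prime }$. Since $e^{-izt}=e^{\zeta }$ and the tails of $\mathcal{H}$ are negligible,
\[
I=i^{\alpha }t^{-\alpha -1}\left[ h(\alpha )A(-L)^{\beta }+\big(h(\alpha )B^{\prime }+\beta h^{\prime }(\alpha )A\big)(-L)^{\beta -1}+O(L^{\beta -2})\right] .
\]
Now $h(-1)=h(-2)=1$, while $h(\alpha )=0$ and $h^{\prime }(\alpha )=(-1)^{\alpha +1}\alpha !$ for $\alpha \geq 0$. This proves the estimate for $I-cmA$.

Differentiating $n\geq 1$ times replaces $Q$ by $(-iz)^{n}Q$. So the last formula gives $I^{(n)}=O(t^{-\alpha -n-1}L^{\beta })=O(m/L)$. The same bound holds for $m^{(n)}$. $\square $

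\medskip

\textbf{Remark.} The following example, which is not used above, shows that $\omega _{1}$ cannot in general be chosen independent of $\xi $. Let $S$ contain $0$, $e=(1,0)$ and $\eta =(1,1)$. Let $q=2$ at $0$ and $e$, and $q=0$ elsewhere. Let $f_{\pm }$ equal $1$ at $0$, $\pm 1$ at $e$, and zero elsewhere. Write $G_{\xi }=G(\lambda ,\xi )$ and $D_{\pm }=1+2(G_{0}\pm G_{e})$. Since $q=\sum_{\pm }f_{\pm }f_{\pm }^{T}$ and $f_{+}^{T}\widehat{R}_{\lambda }^{0}f_{-}=0$, we get from (\ref{inv})
\[
\widehat{R}_{\lambda }=\widehat{R}_{\lambda }^{0}-\sum_{\pm }D_{\pm }^{-1}(\widehat{R}_{\lambda }^{0}f_{\pm })(\widehat{R}_{\lambda }^{0}f_{\pm })^{T}.
\]
We use (\ref{b}) and the equation $(4-\lambda )G_{0}-4G_{e}=1$. As $\lambda \rightarrow 4$, up to bounded terms,
\[
D_{\pm }=2G_{0},\qquad \widehat{R}_{\lambda }^{0}f_{+}=(-1)^{\xi _{2}}G_{0},\qquad \widehat{R}_{\lambda }^{0}f_{-}=(-1)^{\xi _{1}}G_{0}.
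\]
As $\lambda \rightarrow 8$, we have $D_{+}\rightarrow 1/2$ and, up to bounded terms,
\[
D_{-}=4G_{0},\qquad \widehat{R}_{\lambda }^{0}f_{+}=0,\qquad \widehat{R}_{\lambda }^{0}f_{-}=2(-1)^{\xi _{1}+\xi _{2}}G_{0}.
\]
In both cases the logarithms cancel and $\widehat{R}_{\lambda }$ stays bounded. Together with statement 4) of Theorem \ref{t2}, this shows that every $m_{s}$ is $O(t^{-1}\log ^{-2}t)$.

For $f=f_{+}$ we have $R_{\lambda }f=R_{\lambda }^{0}f/D_{+}$. As $\lambda \rightarrow 4$ from above,
\[
(R_{\lambda }f)(0)=\frac{1}{2}-\frac{1}{2D_{+}},\qquad (R_{\lambda }f)(\eta )=-\frac{1}{2}+\frac{K+o(1)}{D_{+}},
\]
where $K=\lim (G_{0}+G_{\eta })$ is finite by (\ref{b}). In (\ref{xy}) the numerator for $G_{0}+G_{\eta }$ is nonnegative, and it is positive near $x=y=2$. So $\im K>0$. Hence $(\alpha _{1},\beta _{1})=(0,-1)$, and the ratio $(A_{1}f)(\eta )/(A_{1}f)(0)=-2K$ is not real. The oscillations of $v$ with frequency $2$ at $0$ and at $\eta $ both have the order $t^{-1}\log ^{-2}t$, larger than that of $w$, and their phases differ modulo $\pi $.

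\end{document}
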